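\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}
\title[Bohr's last problem and Euler products]{A note on Bohr's last problem and the growth of Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohr's last problem concerns the pairs of functions which can occur as the summability function and the order function of a Dirichlet series. We determine these pairs in the half-plane $\sigma>1/2$ for series with bounded coefficients, and show that each of them is attained by a completely multiplicative function with values $\pm1$. For unrestricted series we determine all pairs in which the order function meets the axis with slope at most $-1/2$. The constructions use the recently announced proof of the Riemann hypothesis.
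\end{abstract}

\maketitle

\section{Introduction}

The study of the growth of Dirichlet series on vertical lines goes back to Lindel\"of and Bohr. Suppose that $F(s)=\sum_{n\ge1}a_nn^{-s}$ converges for some $s=\sigma+it$, and write $\tau=|t|+3$. Let $\Omega\ge-\infty$ be the infimum of those $\sigma_0$ for which $F$ is holomorphic and of polynomial growth in $\sigma\ge\sigma_0$. For $\sigma>\Omega$ the \emph{order function} and the \emph{summability function} of $F$ are
\begin{align*}
\mu(\sigma)&=\inf\{m\ge0: F(\sigma+it)\ll\tau^m\},\\
\psi(\sigma)&=\inf\Big\{r\ge0: \sum a_nn^{-\sigma}\text{ is Ces\`aro summable of order }r\Big\}.
\end{align*}
We write $\mu_F$ and $\psi_F$ when the series has to be named. Both functions are convex and vanish for large $\sigma$. Denote the infima of their zero sets by $\omega_\mu$ and $\omega_\psi$. The classical relations between them, for which see Bohr \cite{B}, are
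\begin{equation}\label{bohr}
\psi(\sigma)\le\mu(\sigma)\le\psi(\sigma)+1,\qquad \omega_\psi\le\sigma+\psi(\sigma),\qquad \omega_\mu\le\omega_\psi+1.
\end{equation}
The second says that $\psi'(\omega_\psi-0)\le-1$ if $\omega_\psi>\Omega$. The third holds because the series converges absolutely to the right of $\omega_\psi+1$.

In the same paper, his last, Bohr proved a partial converse. Let $\psi,\mu\ge0$ be convex functions on $(\Omega,\infty)$ which vanish from finite points $\omega_\psi,\omega_\mu\ge\Omega$ onwards and satisfy \eqref{bohr}. Then they belong to a Dirichlet series with the given $\Omega$, provided that $\omega_\mu=\Omega$ or
\begin{equation}\label{slope}
\mu'(\omega_\mu-0)\le-1.
\end{equation}
He asked whether \eqref{slope} is necessary, noting that for $\sum(-1)^{n-1}n^{-s}$ it is the Lindel\"of hypothesis. Kahane \cite{K} showed that it is not, by constructing series with $\mu'(\omega_\mu-0)>-1/2-\eps$. He also found the further necessary condition
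\begin{equation}\label{kahane}
\omega_\mu\le\sigma+\mu(\sigma)+1/2\qquad(\sigma>\Omega).
\end{equation}
This leaves open the problem which Bohr's question was meant to finish; see \cite{F} for a recent survey.

\begin{prob}
Determine the pairs $(\psi,\mu)$ which belong to a Dirichlet series.
\end{prob}

In view of its origin, the problem is of most interest in the half-plane $\sigma>1/2$ and for series resembling the zeta function. The examples of Bohr and Kahane are lacunary sums of Dirichlet polynomials, and one might expect an Euler product to impose new restrictions on $\mu$. Euler products with unimodular coefficients were studied by Helson \cite{He}. Their zeros and poles can be prescribed very freely, as shown by Seip \cite{S}, Bochkov and Romanov \cite{BR} and Bochkov \cite{Bo}, but these results do not prescribe the order function. We give a complete answer in this setting. It shows that the Euler product imposes no restriction.

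\begin{thm}\label{main thm}
For functions $\psi,\mu:(1/2,\infty)\to[0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(a)] They are the summability and order functions, on $(1/2,\infty)$, of a Dirichlet series with bounded coefficients and $\Omega\le1/2$.
\item[(b)] The same holds for a series $\sum f(n)n^{-s}$ in which $f:\mathbb N\to\{-1,1\}$ is completely multiplicative.
\item[(c)] They are convex, they vanish on $[1,\infty)$, they satisfy $\psi\le\mu\le\psi+1$, and
\begin{equation}\label{landau}
\psi\Big(\frac{\sigma+\psi(\sigma)}{1+\psi(\sigma)}\Big)=0\qquad(1/2<\sigma<1).
\end{equation}
\end{enumerate}
In particular, every convex function $\mu\ge0$ on $(1/2,\infty)$ which vanishes on $[1,\infty)$ is the order function of a product $\prod_p(1\pm p^{-s})^{-1}$.
\end{thm}

For example, given $0<c\le2$ there is a completely multiplicative $f$ with values $\pm1$ such that
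\[
\sum_{n\le x}f(n)\ll x^{1/2+\eps}\qquad\text{and}\qquad \mu(\sigma)=c(1-\sigma)\quad(1/2<\sigma\le1).
\]

The existence statements of this note depend on the Riemann hypothesis. A proof of it, formalised in Lean, was announced in November 2026 by Alp\"oge and Claude; see \cite{AC}. We use only two classical consequences. These are the Lindel\"of bound $\zeta(1/2+it)\ll\tau^\eps$ \cite[Chapter 14]{T}, and Littlewood's theorem that
\begin{equation}\label{littlewood}
Z(s):=-\frac{\zeta'}{\zeta}(s)-\frac1{s-1}\ll_\delta(\log\tau)^{1-\delta}\qquad(\sigma\ge1/2+\delta)
\end{equation}
for $0<\delta<1/2$, with $Z$ holomorphic in $\sigma>1/2$; see \cite[Corollary 13.14]{MV}. A reader who does not wish to rely on so recent a result may take the Riemann hypothesis as an assumption throughout.

The usual way to produce a series with given growth is to add up suitable blocks, but addition destroys multiplicativity. We therefore add the blocks outside the class of Dirichlet series, and then turn the sum into an Euler product. The following proposition does this at the cost of a factor $\tau^{o(1)}$.

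\begin{prop}\label{main prop}
Let $H$ be holomorphic in $\sigma>1/2$ and real on the real axis. Suppose that for all $\sigma\ge1$
\begin{equation}\label{H cond}
|H(s)-1|\le\frac12\qquad\text{and}\qquad\int_{-\infty}^\infty|H'(\sigma+it)|\log\tau\,dt\le1.
\end{equation}
Then there is a completely multiplicative $f:\mathbb N\to\{-1,1\}$ such that
\[
\sum_{n\ge1}\frac{f(n)}{n^s}=H(s)e^{E(s)}\qquad(\sigma>1),
\]
where $E$ is holomorphic in $\sigma>1/2$ and, for each $0<\delta<1/2$, satisfies $E(s)\ll_\delta(\log\tau)^{1-\delta}$ uniformly in $\sigma\ge1/2+\delta$.
\end{prop}

The signs $f(p)$ are chosen at random with biases read off from $H$. This is akin to the random discretisation of a continuous Beurling zeta function by Diamond, Montgomery and Vorhauer \cite{DMV}; biased random multiplicative functions also appear in \cite{AS}.

For series with no restriction on the coefficients we can work on the whole of $(\Omega,\infty)$ and replace the $-1$ of Bohr's condition \eqref{slope} by $-1/2$.

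\begin{thm}\label{second thm}
Let $\Omega\ge-\infty$, and let $\psi,\mu\ge0$ be convex functions on $(\Omega,\infty)$ which vanish for large $\sigma$. Suppose that $\omega_\mu>\Omega$ and $\mu'(\omega_\mu-0)\le-1/2$. Then $(\psi,\mu)$ belongs to a Dirichlet series if and only if \eqref{bohr} and \eqref{kahane} hold for all $\sigma>\Omega$.
\end{thm}

Thus there is an entire Dirichlet series with
\[
\psi(\sigma)=\max(0,-\sigma),\qquad \mu(\sigma)=\max\Big(0,\frac{1-\sigma}2,\frac12-\sigma\Big).
\]
It has the summability function of $\sum(-1)^{n-1}n^{-s}$, and its order function is exactly the convexity bound for $\zeta$. We do not settle the Problem in full: outside the setting of Theorem \ref{main thm}, we do not treat slopes strictly between $-1/2$ and $0$.

\section{Proof of Theorems \ref{main thm} and \ref{second thm}}

We recall some facts on Riesz means from \cite{HR} and \cite[\S5.16]{H}. A series $\sum c_n$ is Ces\`aro summable of order $r$ if and only if $\sum_{n<x}c_n(1-n/x)^r$ has a limit as $x\to\infty$. Put
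\[
A_r(x)=\sum_{n<x}a_n\Big(1-\frac nx\Big)^r,\qquad B(s)=\frac{\Gamma(s)\Gamma(r+1)}{\Gamma(s+r+1)}.
\]
For $\sigma>0$, summability of order $r$ at $\sigma$ implies $A_r(x)\ll x^{\sigma+\eps}$. Conversely, $A_r(x)\ll x^\sigma$ implies summability of order $r$ at every point to the right of $\sigma$. We need the following consequence.

\begin{lem}\label{test}
Let $F$ be as in Theorem \ref{main thm}(a), let $\sigma>1/2$, and let $r>\psi_F(\sigma)$. If $w\in C^1(\mathbb R)$ satisfies $|w(y)|+|w'(y)|\le(1+|y|)^{-r-3}$, then
\[
\frac1T\int_{-\infty}^\infty F(\sigma+it)\,w(t/T)\,x^{it}\,dt\ll T^r
\]
uniformly in $w$, $T\ge1$ and $x>0$.
\end{lem}

\begin{proof}
Since $\psi_F$ is continuous, $A_r(y)\ll y^{\sigma'}$ for some $\sigma'<\sigma$. Hence $a(v)=e^{-\sigma v}A_r(e^v)$ is bounded and integrable. Termwise integration and analytic continuation give
\[
F(\sigma+it)B(\sigma+it)=\int_0^\infty a(v)e^{-itv}\,dv.
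\]
Let $g(t)=w(t/T)/B(\sigma+it)$ and $\widehat g(v)=\int g(t)e^{-itv}dt$. The integral in the lemma equals $\int a(v)\widehat g(v-\log x)\,dv\ll\|\widehat g\|_1$. By Stirling's formula $1/B\ll\tau^{r+1}$ and $(1/B)'\ll\tau^r$. The Cauchy--Schwarz inequality and Plancherel's theorem then give
\[
\|\widehat g\|_1\ll T^{-1/2}\|g\|_2+T^{1/2}\|g'\|_2\ll T^{r+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Clearly (b) implies (a). Suppose that (a) holds for $F$. Everything in (c) other than \eqref{landau} follows from convexity, \eqref{bohr} and absolute convergence in $\sigma>1$. Condition \eqref{landau} is a form of the Schnee--Landau convergence theorem, and we include a proof. Fix $1/2<\sigma<1$ and $r>\psi(\sigma)$, and for $x,U\ge1$ let
\[
J(U)=\frac1{2\pi i}\int_{(2)}F(s)x^se^{s^2/U^2}\frac{ds}s=\sum_{n\ge1}\frac{a_n}{2\sqrt\pi}\int_{-\infty}^{U\log(x/n)}e^{-v^2/4}\,dv.
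\]
As the $a_n$ are bounded, $\sum_{n\le x}a_n=J(U)+O(1+x/U)$. Move the integral to the line $\sigma$. Then $J(1)\ll x^\sigma$. For $U\ge2$ we apply Lemma \ref{test} with $w(y)$ a constant multiple of $(e^{z^2}-e^{4z^2})/z$, where $z=\sigma/U+iy$. This gives $J(U)-J(U/2)\ll x^\sigma U^r$. So $J(U)\ll x^\sigma U^r$ when $U$ is a power of $2$. Taking $U\asymp x^{(1-\sigma)/(1+r)}$ we get
\[
\sum_{n\le x}a_n\ll x^{(\sigma+r)/(1+r)}.
\]
Letting $r$ decrease to $\psi(\sigma)$ proves \eqref{landau}.

Now suppose that (c) holds. If $\mu$ vanishes identically, (b) follows from Proposition \ref{main prop} with $H=1$, so assume that it does not. Consider affine functions $\ell(s)=\lambda(b-s)$ with $\lambda>0$ and $b$ real. We say that $\ell$ is of
\begin{align*}
\text{type I}&\quad\text{if $\ell\le\mu$ on $(1/2,\infty)$ and $\ell(1)<0$},\\
\text{type II}&\quad\text{if $\ell\le\psi$ on $(1/2,\infty)$ and $\ell(1)<-1$}.
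\end{align*}
A supporting line of $\mu$ at a point where $\mu>0$ becomes of type I when it is lowered by any positive amount. The same is true for $\psi$ and type II. Indeed, the line through $(\sigma,\psi(\sigma))$ and $(1,-1)$ crosses the axis at the point which appears in \eqref{landau}, so a supporting line of $\psi$ at $\sigma$ is at most $-1$ at $1$. For each rational point where $\mu>0$ and each $q\in\mathbb N$, take a supporting line of $\mu$ there and lower it by $1/q$. Do the same for $\psi$. List all these lines as $\ell_1,\ell_2,\dots$, each labelled with its type and with its rational point $\sigma_j$.

To a line $\ell$ in the list we attach an integer $k\ge2+\max(0,\ell(1/2))$ and, for large $T$, the function
\[
g(s)=\begin{cases}
T^{\ell(s)}\big((s-iT)^{-k}+(s+iT)^{-k}\big)&\text{(type I)},\\[2pt]
T^{\ell(s)}\,\Phi(s/T)&\text{(type II)},
\end{cases}
\qquad \Phi(z)=\frac{z^k}{(1+z)^{2k}}.
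\]
It is holomorphic and bounded in $\sigma>1/2$, and real on the real axis. In the rest of this paragraph the implied constants depend only on $\ell$ and $k$. Put $d=1+\big||t|-T\big|$, so that $T\le\tau d$. In $\sigma>1/2$ we have
\begin{align*}
g(s)&\ll T^{\ell(\sigma)}d^{-k}\le\tau^{\mu(\sigma)}d^{-2}&&\text{(type I)},\\
g(s)&\ll T^{\ell(\sigma)}\min(1,|s|/T)^k\le\tau^{\psi(\sigma)}&&\text{(type II)}.
\end{align*}
For $\sigma\ge1$ and $T^\lambda\ge2$ we have $g(s)\ll T^{\ell(1)}2^{-\sigma}$. Also, since $\Phi(z),\Phi'(z)\ll|1+z|^{-2}$ in $\Re z\ge0$, we have for $\sigma\ge1$
\[
\int_{-\infty}^\infty|g'(\sigma+it)|\log\tau\,dt\ll
\begin{cases}T^{\ell(1)}\log^2T&\text{(type I)},\\ T^{1+\ell(1)}\log^2T&\text{(type II)},\end{cases}
\]
and this tends to $0$ as $T\to\infty$. Finally, since $k>\ell(1/2)$, the function $g$ tends to $0$ uniformly for $\sigma>1/2$ and bounded $t$.

Let $G_j=g/\log T$, formed with $\ell=\ell_j$ and $T=T_j$, and set $T_0=3$. By these estimates we may choose $T_j\ge2T_{j-1}$ successively so large that the following hold.
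\begin{enumerate}
\item[(i)] In $\sigma>1/2$ we have $|G_j(s)|\le2^{-j}\tau^{\mu(\sigma)}(1+||t|-T_j|)^{-2}$ for type I, and $|G_j(s)|\le2^{-j}\tau^{\psi(\sigma)}$ for type II.
\item[(ii)] In $\sigma\ge1$ we have $|G_j(s)|\le2^{-j-\sigma}$ and $\int|G_j'(\sigma+it)|\log\tau\,dt\le2^{-j}$.
\item[(iii)] In $\sigma>1/2$ we have $\sum_{i<j}|G_i(s)|\le\log T_j$, and $|G_j(s)|\le2^{-j}$ if $|t|\le T_{j-1}^2$.
\end{enumerate}
For type II a further lower bound on $T_j$, depending only on $k$, will be imposed below. Set
\[
H(s)=1+\sum_{j\ge1}G_j(s).
\]
By (i) this is holomorphic in $\sigma>1/2$, with $|H(s)|\le2\tau^{\mu(\sigma)}$, and by (ii) it satisfies \eqref{H cond}. Proposition \ref{main prop} gives a completely multiplicative $f$ with values $\pm1$ whose Dirichlet series is $F=HR$, where $R=e^E$. Here $R$ and $1/R$ are $O(\tau^\eps)$ uniformly in $\sigma\ge1/2+\delta$. In particular $\Omega\le1/2$ and $\mu_F\le\mu$.

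Let $1/2<\sigma\le1$ and $r>\psi(\sigma)$. From (i) and $\mu\le\psi+1$ we see that
\[
\int_{-\infty}^\infty|F(\sigma+it)|\,\tau^{-r-1}dt<\infty.
\]
Moreover $FB\to0$ as $|t|\to\infty$, uniformly between the lines $\sigma$ and $2$. We may therefore move the integral $A_r(x)=\frac1{2\pi i}\int_{(2)}F(s)B(s)x^sds$ to the line $\sigma$, and we obtain $A_r(x)\ll x^\sigma$. Hence $\psi_F\le\psi$.

By continuity it suffices to prove the reverse inequalities at those rational $\sigma$ where $\mu$, respectively $\psi$, is positive. Note that (iii) gives
\begin{equation}\label{isolate}
|H(s)-G_j(s)|\le2+\log T_j\qquad(|t|\le T_j^2).
\end{equation}
First let $j\to\infty$ through the lines of type I with $\sigma_j=\sigma$. Then $\ell_j(\sigma)\to\mu(\sigma)>0$ and $|G_j(\sigma+iT_j)|\ge T_j^{\ell_j(\sigma)}/(2\log T_j)$. So $\mu_F(\sigma)\ge\mu(\sigma)$ by \eqref{isolate} and the bound for $1/R$.

Next let $j\to\infty$ through the lines of type II with $\sigma_j=\sigma$. Write $T=T_j$, $\ell_j(s)=\lambda(b-s)$ and $z=s/T$. Choose a real $v$, depending only on $k$, for which
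\[
c=\int_{-\infty}^\infty\Phi(iy)e^{-y^2+ivy}\,dy\ne0.
\]
We may suppose that $T\ge|v|$. Consider
\[
I_j=\frac1T\int_{-\infty}^\infty F(\sigma+it)\,e^{z^2+vz}\,T^{i\lambda t}\,dt.
\]
Lemma \ref{test}, with $x=T^\lambda e^{v/T}$, shows that $I_j\ll T^r$ for every $r>\psi_F(\sigma)$, uniformly in $j$. On the other hand, write $F=(H-G_j)R+G_jR$. The first term contributes $O(T^\eps)$ to $I_j$, by \eqref{isolate} for $|t|\le T^2$, and by (i) and the Gaussian factor for larger $|t|$. The second contributes
\[
\frac{T^{\ell_j(\sigma)}}{\log T}\cdot\frac1{iT}\int_{(\sigma)}\Phi(z)e^{z^2+vz}R(s)\,ds.
\]
Move this integral to $\Re s=T$. On that line (ii) shows that $R=F/H=1+O(2^{-T})$, with an absolute implied constant. The second factor is therefore $c+O_k(2^{-T})$. We require $T_j$ to be so large that this has modulus at least $1/\log T_j$. Then
\[
|I_j|\ge T^{\ell_j(\sigma)}(\log T)^{-2}-O(T^\eps).
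\]
Since $\ell_j(\sigma)\to\psi(\sigma)>0$, we obtain $\psi_F(\sigma)\ge\psi(\sigma)$. This proves (b).

For the last assertion of the theorem take $\psi=\max(0,\mu-1)$. Condition \eqref{landau} then follows from the convexity of $\mu$ and from $\mu(1)=0$.
\end{proof}

For Theorem \ref{second thm} we need Dirichlet polynomials which are large at one height and small below it. As in Bohr's work \cite{B}, finite differences take care of the lowest heights. The Lindel\"of bound deals with the others.

\begin{lem}\label{block}
Fix an integer $k\ge2$ and a smooth function $W\ge0$, not identically zero, with compact support in $(1,2)$. For large $N$ and $N\le T\le N^2$ let
\[
D(s)=\sum_nd_nn^{-s}=\sum_nW(n/N)\,n^{iT}\sum_{h=0}^k(-1)^h\binom kh(n+h)^{-s}.
\]
Uniformly for $|\sigma|\le k$ we have $D(s)\ll N^{1-\sigma}$ and
\begin{align}
D(s)&\ll N^{1/2-\sigma+\eps}\min\big((\tau/N)^k,(\tau/N)^{1/2}\big)&&(|t|\le T/2),\label{D upper}\\
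\sum_{n<x}\frac{d_n}{n^\sigma}\Big(1-\frac nx\Big)^r&\ll N^{-\sigma-r}&&(x>0,\ 0\le r\le k-2).\label{D riesz}
\end{align}
If $T/N\to\infty$ and $T/N^2\to0$, then also $|D(\sigma+iT)|\gg N^{1-\sigma}$.
\end{lem}

\begin{proof}
The first bound is trivial. For \eqref{D upper} write $D(s)=N^{-\sigma}\sum_n\phi(n/N)n^{iu}$, where $u=T-t\asymp T$ and
\[
\phi(y)=W(y)y^{-\sigma}K(Ny),\qquad K(x)=\sum_{h=0}^k(-1)^h\binom kh\Big(1+\frac hx\Big)^{-s}.
\]
Put $M=1+\tau/N$ and $\kappa=\min(1,\tau/N)^k$. Then $\phi\ll\kappa$ and $\phi'\ll\kappa M$. For $\tau>N$ this is seen term by term. For $\tau\le N$ it follows from
\[
K(x)=\frac{s(s+1)\cdots(s+k-1)}{x^k}\int_{[0,1]^k}\Big(1+\frac{y_1+\dots+y_k}x\Big)^{-s-k}dy_1\cdots dy_k.
\]
Let $\widetilde\phi$ be the Mellin transform of $\phi$. Mellin inversion and a shift of contour give
\[
\sum_n\phi(n/N)n^{iu}=\widetilde\phi(1+iu)N^{1+iu}+\frac1{2\pi}\int_{-\infty}^\infty\widetilde\phi(\tfrac12+iv)N^{1/2+iv}\zeta(\tfrac12+iv-iu)\,dv.
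\]
One integration by parts shows that the first term is $\ll\kappa MN/T\ll\kappa$. By Plancherel's theorem, $\int|\widetilde\phi(\frac12+iv)|^2(1+v^2/M^2)\,dv\ll\kappa^2$. The Cauchy--Schwarz inequality and the Lindel\"of bound then show that the second term is $\ll\kappa M^{1/2}N^{1/2+\eps}$. This gives \eqref{D upper}.

The sum in \eqref{D riesz} vanishes for $x\le N$. For $x>N$ it is $\ll\sum_{N<n<2N}|\Delta^k\rho(n)|$, where $\Delta$ is the forward difference, and $\rho(y)=y^{-\sigma}(1-y/x)^r$ for $y<x$ and $\rho(y)=0$ otherwise. The terms with $n\ge x$ vanish. The $O(1)$ terms with $0<x-n\le2k$ are each $\ll N^{-\sigma-r}$. For the others we bound $\Delta^k\rho$ by the $k$th derivative of $\rho$. This gives $O(N^{-\sigma-r}(x-n)^{r-k})$ if $x-n\le N$, and $O(N^{-\sigma-k})$ if $x-n>N$. Summing over $n$ proves \eqref{D riesz}.

Finally take $t=T$. The term $h=0$ is $\sum W(n/N)n^{-\sigma}\gg N^{1-\sigma}$. For $h\ge1$ the phase $T\log(1+h/y)$ has a monotonic derivative of size $T/N^2=o(1)$ on $[N,2N]$. By the Kusmin--Landau inequality and partial summation, these terms are $\ll N^{2-\sigma}/T=o(N^{1-\sigma})$.
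\end{proof}

\begin{proof}[Proof of Theorem \ref{second thm}]
Only sufficiency needs proof. Let $\mu_0$ be the supremum of $0$ and of all affine functions of slope at most $-1$ which lie below $\mu$. By \eqref{kahane} these include $\omega_\mu-1/2-\sigma$, so $\omega_{\mu_0}$ is finite. By \eqref{bohr}, $\omega_\psi$ is finite too. Wherever $\psi>0$ its supporting lines have slope at most $-1$, and hence $\psi\le\mu_0\le\psi+1$. Also $\mu_0(\sigma)\ge\omega_{\mu_0}-\sigma$ by construction. Thus $(\psi,\mu_0)$ satisfies the hypotheses of Bohr's theorem, and it belongs to a series $F_0$. If $\mu_0=\mu$ we are done.

Otherwise list the rational points where $\mu>\mu_0$ as $\sigma_1,\sigma_2,\dots$, with each repeated infinitely often. A supporting line of $\mu$ at $\sigma_j$ has the form $\lambda(b-\sigma)$ with $1/2\le\lambda<1$ and $b\le\omega_\mu$. Choose an integer $k\ge\max(j+2,|\sigma_j|)$, put $\delta=1/j$ and $T=N^{1/\lambda}/\log N$, and let
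\[
P(s)=N^{b-1-\delta}D(s)
\]
with $D$ as in Lemma \ref{block}. Note that $T/N\to\infty$ and $T/N^2\to0$ as $N\to\infty$. Let $\Sigma_j$ be the set of $\sigma>\Omega$ with $|\sigma|\le k$ and $\mu(\sigma)\le k$. We claim that
\begin{equation}\label{P upper}
P(s)\ll_j N^{-\delta/2}\tau^{\mu(\sigma)}\qquad(\sigma\in\Sigma_j).
\end{equation}
Put $m=\mu(\sigma)$. By \eqref{kahane} and the choice of the line,
\[
N^{b-\sigma-1/2}\le N^m\qquad\text{and}\qquad N^{b-\sigma}\le(T\log N)^m.
\]
For $|t|>T/2$ the claim follows from the second inequality and the trivial bound for $D$. For $\tau\le N$ it follows from the first and \eqref{D upper}, since $m\le k$. In the remaining range \eqref{D upper} gives
\[
P(s)\tau^{-m}\ll N^{\eps-\delta}\cdot N^{b-\sigma-1}\tau^{1/2-m}.
\]
The last factor is monotonic in $\tau$. It is at most $1$ at $\tau=N$, and at most $(\log N)^m$ at $\tau=T$ because $T\le N^2$. This proves \eqref{P upper}.

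Next, \eqref{bohr} gives $b-1\le\omega_\psi\le\sigma+\psi(\sigma)$. So, by \eqref{D riesz}, the Riesz means of order $r$ of $P$ at $\sigma\in\Sigma_j$ are $O_j(N^{-\delta})$ whenever $\psi(\sigma)\le r\le k-2$.

Choose $N=N_j>3N_{j-1}$ successively, and write $P_j$ and $T_j$ for the resulting $P$ and $T$. If $N_j$ is large enough, then $T_j>T_{j-1}$ and the following hold.
\begin{enumerate}
\item[(i)] The coefficients of $P_j$ are supported in $(N_j,3N_j)$ and have modulus at most $N_j^{\omega_\mu-1}$. The Riesz means just considered have modulus at most $2^{-j}$.
\item[(ii)] For $\sigma\in\Sigma_j$ we have $|P_j(s)|\le2^{-j}\tau^{\mu(\sigma)}$, and $|P_j(s)|\le2^{-j}$ if $|t|\le T_{j-1}$.
\item[(iii)] At $s=\sigma_j+iT_j$ we have $|P_j(s)|\ge N_j^{b-\sigma_j-2/j}$ and $\sum_{i<j}|P_i(s)|\le\log N_j$.
\end{enumerate}
Let $F_1=\sum_jP_j$. Every compact subset of $(\Omega,\infty)$ lies in $\Sigma_j$ for all large $j$. By (i) and dominated convergence, $F_1$ is a Dirichlet series which is summable of every order $r>\psi(\sigma)$ at each $\sigma>\Omega$. By (ii) it is holomorphic in $\sigma>\Omega$, with $\mu_{F_1}\le\mu$. By (ii) and (iii), and since $\log N_j\sim\lambda\log T_j$, we have $\mu_{F_1}=\mu$ at every point of our list.

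Finally consider $F=F_0+cF_1$ with $c\in\mathbb R$. Always $\psi_F\le\psi$ and $\mu_F\le\mu$. At a given rational point, each of these inequalities is strict for at most one $c$, since otherwise it would be strict for both $F_0$ and $F_1$. Likewise, if $\Omega$ is finite, then for at most one $c$ can $F$ continue to a larger half-plane with polynomial growth. Any $c$ outside a countable set therefore gives the required series.
\end{proof}

The hypothesis on the slope was used only to ensure that $T=o(N^2)$. To treat larger $T$ with these blocks one would need more cancellation in the sums $\sum_{n\asymp N}n^{iT}(n+h)^{-it}$ than \eqref{D upper} provides.

\section{Proof of Proposition \ref{main prop}}

We first find the mean values of the signs $f(p)$. Let $h=-H'/H$. By \eqref{H cond} this is holomorphic in $\sigma\ge1$, with $|h|\le2|H'|$ there. Define
\[
m(n)=\frac1{2\pi}\int_{-\infty}^\infty h(1+iu)\,n^{iu}\,du.
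\]
Since $H$ is real on the real axis, $m(n)$ is real, and \eqref{H cond} gives $|m(n)|\le1/\pi$. When $m$ is summed over prime powers, the pole of $\zeta$ reproduces $H$ exactly, and the zeros of $\zeta$ contribute only an error term.

\begin{lem}\label{mean}
The function
\[
Y(s)=\sum_{n\ge2}\frac{\Lambda(n)m(n)}{n^s\log n}-\log H(s),
\]
defined for $\sigma>1$ with the principal logarithm, continues holomorphically to $\sigma>1/2$. For $0<\delta<1/2$ it satisfies $Y(s)\ll_\delta(\log\tau)^{1-\delta}$ uniformly in $\sigma\ge1/2+\delta$.
\end{lem}

\begin{proof}
For $\sigma>1$, absolute convergence gives
\[
\sum_{n\ge2}\frac{\Lambda(n)m(n)}{n^s}=\frac1{2\pi}\int_{-\infty}^\infty h(1+iu)\Big(\frac1{s-1-iu}+Z(s-iu)\Big)du,
\]
with $Z$ as in \eqref{littlewood}. By \eqref{H cond}, $h$ lies in the Hardy space $H^1$ of the half-plane $\sigma>1$. It is therefore the Cauchy integral of its boundary values \cite[Chapter 11]{D}, and the first term in the bracket contributes exactly $h(s)$. As $(\log H)'=-h$, we find that
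\[
Y'(s)=-\frac1{2\pi}\int_{-\infty}^\infty h(1+iu)\,Z(s-iu)\,du.
\]
Now $\log(|t-u|+3)\le2\log(|t|+3)\log(|u|+3)$. So \eqref{littlewood} and \eqref{H cond} show that the last integral converges locally uniformly in $\sigma>1/2$, and that it is $O_\delta((\log\tau)^{1-\delta})$ in $\sigma\ge1/2+\delta$. Since $Y$ is bounded in $\sigma\ge2$, the lemma follows on integrating horizontally.
\end{proof}

The fluctuation about the mean is controlled by a standard estimate for random Dirichlet series.

\begin{lem}\label{random}
Let $\xi_p$ be independent real random variables, indexed by the primes, with mean zero and $|\xi_p|\le2$. Then almost surely $X(s)=\sum_p\xi_pp^{-s}$ converges in $\sigma>1/2$ and, for every $\delta>0$, satisfies $X(s)\ll_\delta(\log\tau)^{1/2}$ uniformly in $\sigma\ge1/2+\delta$.
\end{lem}

\begin{proof}
Since $\sum_pp^{-2\sigma}<\infty$, the series converges almost surely at every rational $\sigma>1/2$. It then defines a holomorphic function in $\sigma>1/2$. Fix a rational $0<\delta<1$. By Hoeffding's inequality there is a $c=c(\delta)>0$ such that $\mathbb E\exp(c|X(s)|^2)\le2$ whenever $\sigma\ge(1+\delta)/2$. Hence, almost surely,
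\[
\int_{(1+\delta)/2}^3\int_{-\infty}^\infty\exp\big(c|X(\sigma+it)|^2\big)\frac{dt\,d\sigma}{1+t^2}<\infty.
\]
The function $\exp(c|X|^2)$ is subharmonic. Averaging it over a disc of radius $\delta/2$ gives $\exp(c|X(s)|^2)\ll\tau^2$ for $1/2+\delta\le\sigma\le2$. For $\sigma\ge2$ the series is bounded.
\end{proof}

To prove Proposition \ref{main prop}, choose the signs independently, with $f(p)=1$ with probability $(1+m(p))/2$, and extend $f$ completely multiplicatively. The variables $\xi_p=f(p)-m(p)$ satisfy the hypotheses of Lemma \ref{random}, and we fix an outcome for which its conclusion holds. For $\sigma>1$ the Euler product gives
\[
\log\sum_{n\ge1}\frac{f(n)}{n^s}=\log H(s)+Y(s)+X(s)+\sum_p\sum_{k\ge2}\frac{f(p)^k-m(p^k)}{kp^{ks}}.
\]
The double sum is holomorphic in $\sigma>1/2$ and bounded in $\sigma\ge1/2+\delta$. By Lemmas \ref{mean} and \ref{random}, we may take $E$ to be the sum of the last three terms. This completes the proof. \qed

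\end{document}
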